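\documentclass[12pt,twoside,leqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,times}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\He}{\mathscr{H}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\ov}{\overline}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Compact $2$-nondegenerate CR manifolds]{
Classification of compact\\
$2$-nondegenerate CR manifolds $M^5$\\
of constant Levi rank $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}
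We solve the global equivalence problem for compact five dimensional CR
manifolds which are $2$-nondegenerate and of constant Levi rank $1$. Although
such structures have infinitely many local moduli, every compact one is locally
equivalent to the tube over the light cone. Moreover, it is the quotient of one
explicit open subset of this tube by a torsion-free cocompact lattice of
$GL_2^+(\R)$, which is unique up to conjugation. The flatness statement extends
to all dimensions. When the Levi foliation has an invariant transverse contact
form, we also obtain a uniformization theorem in all dimensions, whose two
models are homogeneous under the Jacobi group and under $U(1,m)$.

\section{Introduction}
A CR manifold of hypersurface type is a manifold $M$ of dimension $2n+1$ with an
involutive subbundle $T^{1,0}M\subset\C\otimes TM$ of rank $n$ which meets its
conjugate $T^{0,1}M$ trivially. All our manifolds are connected,
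$\mathscr C^\infty$ and without boundary, and they are not assumed to be
embeddable. When the Levi form has constant rank, its kernel
$K\subset T^{1,0}M$ is tangent to a foliation by complex manifolds, the Levi
foliation. One then says that $M$ is $2$-nondegenerate if the Freeman map
\[
K\longrightarrow \operatorname{Hom}\big(T^{0,1}M/\ov K,\;T^{1,0}M/K\big),
\]
induced by the Lie bracket, is injective at every point. The first
Levi degenerate case is the class $\mathfrak C_{2,1}$ of five dimensional
$2$-nondegenerate manifolds of constant Levi rank $1$.

The local geometry of this class is well understood. After the work of Ebenfelt
\cite{Eb}, absolute parallelisms were constructed by Isaev-Zaitsev \cite{IZ},
Medori-Spiro \cite{MS} and Pocchiola \cite{Po}. Pocchiola found two explicit
invariants $W$ and $J$ whose vanishing characterizes the tube over the light
cone, and showed that $M$ itself is parallelized when one of them has no zero.
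The locally homogeneous members of $\mathfrak C_{2,1}$, most of which are not
flat, were classified by Fels-Kaup \cite{FK2}, and a complete normal form is due
to Kol\'a\v r-Kossovskiy \cite{KK}. On the global side, \cite{FK1} contains many
inequivalent homogeneous flat examples.

Our purpose is to determine all the compact manifolds in $\mathfrak C_{2,1}$. We
know of no earlier result on this question. Nothing comparable can be expected
for Levi nondegenerate structures, where small perturbations of the sphere
already give an infinite dimensional family.

We begin with examples. Let $\HH$ be the upper half-plane. The hypersurface
\[
\T:=\big\{(q,\zeta,w)\in\HH\times\C^2:\ \im q\,\im w=(\im\zeta)^2\big\}
\]
is a dense open subset of the tube over the light cone. The group $GL_2^+(\R)$
of real matrices with positive determinant acts on it by:
\begin{equation}\label{eq:action}
\begin{pmatrix}a&b\\c&d\end{pmatrix}\cdot(q,\zeta,w)=
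\left(\frac{aq+b}{cq+d},\ \frac{(ad-bc)\,\zeta}{cq+d},\
(ad-bc)\Big(w-\frac{c\,\zeta^2}{cq+d}\Big)\right).
\end{equation}
This action becomes proper and cocompact when the leaf $\{\zeta=w=0\}$ is
removed. Each torsion-free cocompact lattice $\Gamma\subset GL_2^+(\R)$ therefore
gives a compact member of $\mathfrak C_{2,1}$:
\[
M_\Gamma:=\Gamma\,\big\backslash\big(\T\setminus\{\zeta=w=0\}\big).
\]

The proof that there are no others has a differential part and a dynamical part.
In section \ref{section:setup} we describe $M$ by a single function
$F(x,y,p,q)$, holomorphic in $q\in\HH$, which transforms like the right hand
side of an equation $y'''=F$. The use of the local leaf space goes back to
Gregorovi\v c \cite{Gr} and Sykes-Zelenko \cite{SZ}, and the link with third
order equations appears for para-CR structures in Merker-Nurowski \cite{MN}. The
leaves carry a hyperbolic metric, as in Burns' work on Monge-Amp\`ere
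foliations \cite{Bu} (see also \cite{KP}). In section \ref{section:flat} we turn
the two obstructions to flatness into transverse measures which are strictly
subharmonic along the leaves. On a compact manifold they have to vanish.

The leaf space $Y$ of the universal cover of $M$ then has a developing map to
the sphere $S^3$, with holonomy in $Sp(4,\R)$. Since the isotropy group of the
model is not compact, no completeness property is available a priori. In section
\ref{section:lines} we use the geodesic flow of the leaves to show that almost
every Legendrian line of $Y$ develops onto exactly one half of a great circle.
In section \ref{section:holonomy} we show that the endpoints of these half
circles solve a Burgers equation, in the kinetic form of \cite{LPT}, and we
deduce their regularity by a cone argument in the spirit of \cite{DOW}. The
differentiability theorem of Franchi-Serapioni-Serra Cassano \cite{FSS} and a
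rescaling by the flow then force all the endpoints to lie in one hyperplane.
This identifies $Y$ with an open subset of the Heisenberg group $\He$. Sections
\ref{section:complete} and \ref{section:incomplete} treat the cases $Y=\He$ and
$Y\neq\He$, a dichotomy familiar from the theorems of Fried \cite{Fr} and Miner
\cite{Mi} on similarity manifolds. The outcome is the following:

\begin{theorem}\label{thm:main}
Let $M$ be a compact CR manifold of dimension $5$ and of CR-dimension $2$, which
is $2$-nondegenerate and of constant Levi rank $1$. Then:
\begin{enumerate}
\item $M$ is locally CR-equivalent to the tube over the light cone;
\item $M$ is CR-equivalent to $M_\Gamma$ for a torsion-free cocompact lattice
$\Gamma$ of $GL_2^+(\R)$, which is unique up to conjugation.
\end{enumerate}
\end{theorem}

In particular $W=J=0$ on every compact $M$, and the manifolds parallelized in
\cite[Theorem 2]{Po} are never compact. We also get the topology and the
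embeddability of $M$:

\begin{corollary}\label{cor}
Every compact manifold in $\mathfrak C_{2,1}$ is a real analytic hypersurface of
a compact complex threefold. It has a finite cover diffeomorphic to
$\Sigma\times S^2\times S^1$, where $\Sigma$ is a closed surface of genus at
least $2$.
\end{corollary}

A part of these results extends to higher dimensions, for the structures which
have at each point the same Levi form and Freeman map as the tube over the light
cone. Their local theory is developed in \cite{PZ,Gr}.

\begin{definition}
A CR manifold of hypersurface type and of dimension $2r+3$, $r\geq1$, is said to
be conical if its Levi form is semidefinite of constant rank $r$ and if, in a
basis which is orthonormal for the Levi form, its Freeman map sends a generator
of $K$ to a non-zero multiple of a unitary matrix.
\end{definition}

For $r=1$ this is the class $\mathfrak C_{2,1}$. For any $r$, the tube over a
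cone in $\R^{r+2}$ whose cross-section is a positively curved hypersurface is
conical, so that these structures are locally very flexible. The flat model is
\[
\T_r:=\big\{(q,\zeta,w)\in\HH\times\C^r\times\C:\ \im q\,\im w=|\im\zeta|^2\big\},
\]
which is homogeneous under the Jacobi group $(SL_2(\R)\times O(r))\ltimes\He^{2r+1}$.
When $r=2m-2$ there is a second flat model. Let $I$ be the complex structure of
$\R^{2,r+2}=\C^{1,m}$, and define a hypersurface of the complex quadric by:
\[
\mathscr U_r:=\big\{[v_1+iv_2]:\ v_j\in\R^{2,r+2},\
\langle v_j,v_k\rangle=0,\ \langle Iv_1,v_2\rangle>0\big\}.
\]
By Witt's theorem, $U(1,m)$ acts transitively on it with compact isotropy.

\begin{theorem}\label{thm:higher}
Let $M$ be a compact conical CR manifold of dimension $2r+3\geq7$.
\begin{enumerate}
\item $M$ is locally CR-equivalent to the tube over the light cone in $\C^{r+2}$.
\item Suppose that there is a nowhere vanishing real $1$-form $\rho$ on $M$ which
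annihilates $T^{1,0}M$, and such that $K$ lies in the kernel of $d\rho$. Then
the universal cover of $M$ is CR-equivalent either to $\T_r$ or to the universal
cover of $\mathscr U_r$, and $\rho$ becomes a form invariant under the Jacobi
group or under $U(1,m)$ respectively.
\end{enumerate}
\end{theorem}

The hypothesis of (2) holds whenever $M$ has an infinitesimal automorphism
transverse to the complex tangent spaces, for instance when $M$ is the circle
bundle of a Hermitian holomorphic line bundle. Both cases occur for $r$ even:
the first one over Kuga families of abelian varieties on compact Shimura curves,
the second one over compact quotients of the ball. For $r\geq2$ we do not
classify the compact flat manifolds which have no such form $\rho$. Theorem
\ref{thm:higher} is proved in section \ref{section:higher}.

\section{Geometric and analytic set up}\label{section:setup}

\subsection{Adapted coordinates}
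Let $M$ belong to $\mathfrak C_{2,1}$. The Levi foliation is the characteristic
foliation of the complex tangent distribution, which thus descends to a contact
structure on each local leaf space. Take Darboux coordinates $(x,y,p)$ there,
and set:
\[
\rho:=dy-p\,dx,\qquad X:=\partial_x+p\,\partial_y,\qquad P:=\partial_p.
\]
The projection of $T^{0,1}M$ is spanned by $X+qP$, where $q$ is a function on
$M$ with non-real values. After changing $(y,p)$ into $(-y,-p)$ if necessary, we
have $s:=\im q>0$. The involutivity of $T^{0,1}M$ implies that $q$ is
holomorphic on the leaves, and $2$-nondegeneracy means that its derivative along
them does not vanish. Hence $(x,y,p,q)$ are local coordinates on $M$, in which
$T^{0,1}M$ is spanned by:
\[
\partial_{\ov q}\qquad\text{and}\qquad L:=X+qP+F\,\partial_q.
\]
By involutivity again, the smooth function $F$ is holomorphic in $q$.

Let $(\tilde x,\tilde y,\tilde p,\tilde q)$ be a second system of this kind. We
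have $\tilde\rho=\kappa\rho$, where
$\kappa=X\tilde x\,P\tilde p-P\tilde x\,X\tilde p$ depends only on $(x,y,p)$.
With $j:=X\tilde x+q\,P\tilde x$, the formulae $\tilde q=L\tilde p/j$ and
$\tilde F=L\tilde q/j$ give:
\begin{equation}\label{eq:change}
\tilde q=\frac{X\tilde p+q\,P\tilde p}{j},\qquad
\tilde s=\frac{\kappa\,s}{|j|^2},\qquad
\tilde F=\frac{\kappa F+Q}{j^3},
\end{equation}
where $Q$ is a polynomial in $q$ of degree at most $3$ with real coefficients.
In particular $\kappa>0$. For real $q$, this is the transformation law of the
equation $y'''=F(x,y,y',y'')$ under contact transformations. The Poincar\'e
metric $|dq|^2/s^2$ and its Laplacian $\Delta=4s^2\partial_q\partial_{\ov q}$
are globally defined along the leaves.

\subsection{The model and its compact quotients}\label{subsection:model}
When $F=0$, the CR functions
\[
q,\qquad \zeta:=p-qx,\qquad w:=2y-2px+qx^2
\]
identify $\HH\times\R^3$ with $\T$. In the coordinates $(x,p,\tau)$, where
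$\tau:=2y-px$, we have $2\rho=d\tau+x\,dp-p\,dx$, and $\R^3$ is the Heisenberg
group $\He$ with its left invariant contact form. The action \eqref{eq:action}
is the action of $GL_2^+(\R)$ by automorphisms of $\He$: it is linear on $(p,x)$
and multiplies $\tau$ by the determinant. The leaf $\{\zeta=w=0\}$ is
$\HH\times\{0\}$.

The group $GL_2^+(\R)$ is transitive on $\HH$. The stabilizer of $i$ is
isomorphic to $\C^*$, and it acts on $(\zeta,\,w-\zeta^2/2i)\in\C^2$ by the
matrices $\operatorname{diag}(\mu,|\mu|^2)$, $\mu\in\C^*$. Therefore
$GL_2^+(\R)$ acts properly and cocompactly on $\HH\times(\C^2\setminus0)$, and on
its closed subset $\HH\times(\He\setminus0)$. An element of finite order fixes a
point of $\HH$ and the $\tau$-axis. It follows that a subgroup $\Gamma$ acts
freely, properly discontinuously and cocompactly on $\HH\times(\He\setminus 0)$
if and only if it is a torsion-free cocompact lattice. In that case $M_\Gamma$
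is a real analytic hypersurface of the compact threefold
$\Gamma\backslash(\HH\times(\C^2\setminus0))$.

\subsection{A vanishing lemma}
We state the next lemma for any foliation by hyperbolic surfaces with a
transverse cooriented contact structure of dimension $2r+1$.

\begin{lemma}\label{lemma:vanish}
Let $M$ be compact, and let $c>0$. Suppose that on each foliation chart, with
transverse contact form $\rho$, we are given a continuous function $f\geq0$ such
that $f\,\rho\wedge d\rho^r$ does not depend on the chart. If $\Delta f\geq cf$
on every plaque in the sense of distributions, then $f=0$.
\end{lemma}

\begin{proof}
The product of $f\,\rho\wedge d\rho^r$ with the area of the leaves is a finite
measure $\mu$ on $M$. If $\chi\geq0$ is smooth and supported in a chart,
integration plaque by plaque gives $\int\Delta\chi\,d\mu\geq c\int\chi\,d\mu$.
Summing over a partition of unity, we get $0\geq c\,\mu(M)$.
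\end{proof}

\section{Vanishing of the curvature}\label{section:flat}
From now on and until section \ref{section:higher}, $M$ is a compact manifold in
$\mathfrak C_{2,1}$.

\subsection{The function $F$ is a real cubic}
Fix $(x,y,p)$, and let $Q_q$ be the Taylor polynomial of degree $3$ of $F$ at
$q$. Taking the imaginary parts of its coefficients gives a real cubic. We
denote by $\Phi_q(q_1,q_2,q_3)$ the polar form of this cubic, which is symmetric
and affine in each variable, and we set:
\[
A:=\Phi_q(q,q,q),\qquad B:=\Phi_q(q,q,\ov q),\qquad \sigma:=q-\ov q.
\]
The substitution $F\mapsto\kappa F/j^3$ of \eqref{eq:change} preserves cubics,
real cubics and orders of contact. Hence $\tilde B=\kappa B/(j^2\,\ov j)$, and
the function $f:=|B|^2/s^3$ satisfies $\tilde f=f/\kappa$. The form
$f^2\rho\wedge d\rho$ is thus globally defined.

The polynomial $Q_q$ depends holomorphically on $q$, and $\partial_qQ_q(t)$ is a
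multiple of $(t-q)^3$. So $\partial_q\Phi_q$ vanishes as soon as one of its
arguments is $q$, and $\partial_{\ov q}\Phi_q$ vanishes as soon as one of them
is $\ov q$. Since $\Phi_q$ is affine in each variable, we obtain:
\[
\sigma\,\partial_qB=2(B-\ov B),\qquad
\sigma\,\partial_{\ov q}B=A-B,\qquad
\sigma\,\partial_qA=3(A-B).
\]
These three relations and their conjugates give successively:
\[
\partial_q\frac{|B|^2}{\sigma^3}=-\frac{2\ov B^2+B\ov A}{\sigma^4},\qquad
\partial_{\ov q}\partial_q\frac{|B|^2}{\sigma^3}=-\frac{11|B|^2+|A|^2}{\sigma^5}.
\]
As $\Delta=-\sigma^2\partial_q\partial_{\ov q}$, we have $\Delta f\geq11f$, and
so $\Delta f^2\geq22f^2$. Lemma \ref{lemma:vanish} yields $B=0$, and then $A=0$.
The four numbers $A,B,\ov B,\ov A$ determine $\Phi_q$, so $\Phi_q=0$. The
coefficients of $Q_q$ are real and holomorphic in $q$, hence constant. Thus $F$
is a real cubic in $q$.

\subsection{The W\"unschmann invariant}
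We now have a real equation $y'''=F$ on each local leaf space. We use the
following classical facts \cite{Ch,SYo}, for which \cite{GN} is a convenient
source. The W\"unschmann invariant $\mathscr W$, a polynomial in $p$, $q$, $F$
and the derivatives of $F$, transforms by $\tilde{\mathscr W}=\mathscr W/j^3$.
The equation is locally contact equivalent to $y'''=0$ if and only if
$F_{qqqq}=\mathscr W=0$.

Here $\mathscr W$ is a polynomial in $q$, so its transformation law persists for
$q\in\HH$. The function $f:=|\mathscr W|^{4/3}/s^2$ satisfies
$\tilde f=f/\kappa^2$. On a plaque where it is not identically zero we have
$\Delta\log f\geq2$, hence $\Delta f\geq2f$. Lemma \ref{lemma:vanish} gives
$\mathscr W=0$. After a contact transformation the cubic $F$ vanishes for $q$ in
a real interval, hence identically. This proves part (1) of theorem
\ref{thm:main}.

\section{Completeness of the Legendrian lines}\label{section:lines}

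\subsection{The developing map}
Let $\omega:=dv_0\wedge dv_3+dv_1\wedge dv_2$ on $\R^4$, and let $S^3$ be the
sphere of rays $[v]$. Its contact plane at $[v]$ is identified, up to scale,
with $v^\perp/\R v$, where $\perp$ always refers to $\omega$. The Lagrangian
planes of $\R^4$ cut out the Legendrian great circles. The map
$(x,p,\tau)\mapsto[1,x,p,\tau]$ identifies $\He$ with an open hemisphere, whose
stabilizer in $Sp(4,\R)$ is $GL_2^+(\R)\ltimes\He$, and it sends the solutions
of $y'''=0$ into Legendrian great circles.

Let $D\to S^3$ be the bundle of conformal structures on the contact planes. Its
fibres are hyperbolic planes. By \eqref{eq:change}, $D$ has an
$Sp(4,\R)$-invariant CR structure extending that of $\T=\HH\times\He$. A local
CR automorphism of $D$ comes from a contact symmetry of $y'''=0$ which preserves
the coorientation. By Lie's theorem it is induced by a unique element of
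$Sp(4,\R)$. With $\Gamma:=\pi_1(M)$, we thus have a holonomy homomorphism
$\Gamma\to Sp(4,\R)$ and an equivariant local CR equivalence $\widetilde M\to D$.

The leaves are complete because $M$ is compact, so each leaf of $\widetilde M$
is mapped isometrically onto a fibre of $D$. The inverse image of a smooth
section of $D\to S^3$ is then a closed submanifold which meets each leaf once.
Therefore the leaf space $Y$ of $\widetilde M$ is a connected Hausdorff
manifold, there is an equivariant local diffeomorphism
\[
\dev:Y\longrightarrow S^3,
\]
and $\widetilde M=\dev^*D$. A connected subset of $S^3$ is said to \emph{lift
through} $a\in Y$ if $\dev$ has a continuous section over it which takes the
value $a$. Such a section is unique. A \emph{convex chart} is a lift of a small
round ball.

\subsection{Norms and frames}
Let $\mathfrak S$ be the Siegel space of Euclidean norms on $\R^4$ compatible
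with $\omega$. A norm $o\in\mathfrak S$ induces a norm on each $v^\perp/\R v$,
hence a point $o|_b\in\widetilde M$ over each $b\in Y$. We recall the upper
half-space model of $\mathfrak S$. Fix a Lagrangian plane $\Lambda$, an area
form $\det$ on it and a Lagrangian complement. Then $o$ corresponds to a complex
symmetric bilinear form $Z$ on $\Lambda$ with $T:=\im Z>0$, the invariant metric
of $\mathfrak S$ is $\|T^{-1/2}\,dZ\,T^{-1/2}\|$, and for $v\in\Lambda$:
\[
|v|^2=T(v,v)/\det T .
\]
The fibre of $D$ over $[v]$ is identified with $\HH$ in such a way that $o$
induces the point $Z(v,v)$. If $e\in\Lambda$ and $\det(v,e)=1$, the norm of $e$
in $v^\perp/\R v$ is $T(v,v)^{-1/2}$.

As $\mathfrak S$ is contractible, there is a smooth equivariant map
$o:\widetilde M\to\mathfrak S$. We write $|\cdot|_z$ for the norm $o(z)$. We
also fix a Riemannian metric on $M$ which extends the metric of the leaves, and
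we call $\dist$ the distance on $\widetilde M$. Compactness of $M$ gives
$\varepsilon_0>0$ and the following properties, uniformly in $z\in\widetilde M$.
Here $z$ lies over $a\in Y$, and $\dev a=[v]$.
\begin{enumerate}
\item[(U1)] The map $o$ is Lipschitz, and the hyperbolic distance from $z$ to
$o(z)|_a$ is bounded.
\item[(U2)] The set $\{[v']:|v'-v|_z<\varepsilon_0|v|_z\}$ lifts through $a$,
and $\dist(z,o(z)|_b)$ is bounded for $b$ in this lift.
\end{enumerate}

A \emph{frame} is a triple $u=(a,e_1,e_2)$ with $a\in Y$,
$e_1,e_2\in v^\perp/\R v$ and $\omega(e_1,e_2)=1$. The frames form a principal
$SL_2(\R)$-bundle over $Y$. Declaring $(e_1,e_2)$ orthonormal defines a point
$z(u)\in\widetilde M$, so the quotient $N$ of the frame bundle by $\Gamma$ is a
circle bundle over $M$, and is compact. Let $v(u)$ be the representative of
$\dev a$ such that $|v(u)|_{z(u)}=1$. We define the geodesic flow and a cocycle
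$\lambda_t>0$ by:
\[
u_t:=(a,\,e^te_1,\,e^{-t}e_2),\qquad v(u_t)=\lambda_t(u)\,v(u).
\]
A representative $v$ of a point of $S^3$ defines a volume element
$\iota_v\,\omega^2$ at this point, which is homogeneous of degree $4$ in $v$.
The volume element given by $v(u)$, times the Haar measure of the fibres, is a
smooth finite measure $du$ on $N$. It is invariant under $SO(2)$, and:
\begin{equation}\label{eq:jac}
\int_Nf(u_t)\,\lambda_t(u)^4\,du=\int_Nf(u)\,du
\qquad\text{for every measurable } f\geq0.
\end{equation}

We say that $a\in Y$ is \emph{good} if there is a frame $u$ over $a$ such that,
for $t\geq0$:
\begin{enumerate}
\item[(G1)] $\lambda_t(uk)=O(e^{3t/4})$, uniformly in $k\in SO(2)$;
\item[(G2)] for almost every $k$, we have $\lambda_t(uk)=O(e^{\delta t})$ for
every $\delta>0$.
\end{enumerate}

\begin{lemma}
Almost every point of $Y$ is good.
\end{lemma}

\begin{proof}
By (U1) it is enough to consider integer times. By \eqref{eq:jac} with $f=1$,
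the function $\sum_ne^{-\delta n}\lambda_n^4$ is integrable on $N$ for every
$\delta>0$. This gives (G2) for almost every $u$, and also
$\int_{SO(2)}\lambda_n(uk)^4dk=O(e^n)$. When $k$ moves in an arc of length
$e^{-2n}$, the point $z((uk)_n)$ moves by a bounded distance in its leaf, so
$\lambda_n(uk)$ changes by a bounded factor. Hence $\lambda_n(uk)^4=O(e^{3n})$
uniformly in $k$.
\end{proof}

\subsection{The maximal lifts are half circles}

\begin{proposition}\label{prop:half}
Let $a$ be good and $\dev a=[v]$. There is a continuous section
$\varphi_a:v^\perp/\R v\to v^\perp$, with $\varphi_a(te)=t\varphi_a(e)$ for all
real $t$, which has the following property. For $e\neq0$, the maximal lift
through $a$ of the Legendrian great circle in the direction $e$ is the lift of
the open half circle
\[
\big\{[v+t\,\varphi_a(e)]:\ t\in\R\big\}.
\]
\end{proposition}

\begin{proof}
Consider one of the frames $uk$ of (G1). To lighten the notation we call it
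$u=(a,e_1,e_2)$. Put $v=v(u)$ and $z_t=z(u_t)$. Choose a representative
$e\in v^\perp$ of $e_1$, and give the Lagrangian plane $\Lambda=\R v+\R e$ the
area form such that $\det(v,e)=1$. Let $Z_t$, $T_t$ be the forms on $\Lambda$
which correspond to $o(z_t)$. By (U1) we have, for $v',v''\in\Lambda$:
\begin{equation}\label{eq:siegel}
T_t(v,v)\asymp e^{2t},\qquad
|\dot Z_t(v',v'')|\leq C\,T_t(v',v')^{1/2}\,T_t(v'',v'')^{1/2}.
\end{equation}

\emph{Existence of the half circle.}
Let $n_t:=T_t(v,e)/T_t(v,v)$ and $y_t:=e-n_tv$. Then $T_t(v,y_t)=0$ and
$T_t(y_t,y_t)=|v|_{z_t}^{-2}=\lambda_t^2$. By \eqref{eq:siegel}:
\[
|\dot n_t|=|\dot T_t(v,y_t)|/T_t(v,v)\leq C\lambda_te^{-t}.
\]
Suppose that $\lambda_t=O(e^{\delta t})$ with $0<\delta<1$. Then $n_t$ has a
limit $n_\infty$, and the vector $y:=e-n_\infty v$ satisfies:
\begin{equation}\label{eq:y}
T_t(y,y)=\lambda_t^2+(n_t-n_\infty)^2\,T_t(v,v)=O(e^{2\delta t}).
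\end{equation}
Hence $|y|_{z_t}/|v|_{z_t}=O(e^{-(1-\delta)t})$. By (U2), every compact arc of
the half circle $[v+\R y]$ lifts through $a$. By (G1) this applies to all $k$,
with $\delta=3/4$ and with uniform convergence, so $y$ is continuous in $k$.
Replacing $k$ by $-k$ changes $y$ into $-y$. We put $\varphi_a(e_1):=y$ and
extend $\varphi_a$ by homogeneity.

\emph{Maximality.}
The set of those $k$ for which the closed arc from $[v]$ to $[y]$ lifts through
$a$ is open. Suppose that it is not empty. By (G2) it contains some $k$ for
which \eqref{eq:y} holds with $\delta$ arbitrarily small. Set:
\[
w_t:=y+e^{-(1-2\delta)t}\,v,
\]
and let $b_t$ be the point over $[w_t]$ in the lifted arc. Since this arc is
compact, $\dist(z_0,o(z_0)|_{b_t})$ is bounded. Since
$e^{(1-2\delta)t}|y|_{z_t}/|v|_{z_t}$ tends to $0$, (U2) shows that
$\dist(z_t,o(z_t)|_{b_t})$ is bounded too. Integration of \eqref{eq:siegel}
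gives:
\[
Z_t(y,y)=O(e^{2\delta t}),\qquad Z_t(v,y)=O(e^{(1+\delta)t}),\qquad
Z_t(v,v)=O(e^{2t}).
\]
Therefore $|Z_t(w_t,w_t)|\asymp\im Z_t(w_t,w_t)\asymp e^{4\delta t}$ for large
$t$, whereas $Z_0(w_t,w_t)$ converges in $\HH$. The distance from
$o(z_0)|_{b_t}$ to $o(z_t)|_{b_t}$ in the leaf over $b_t$ is thus at most
$4\delta t+O(1)$, and we conclude that:
\[
\dist(z_0,z_t)\leq4\delta t+O(1).
\]
On the other hand $\log T(v,v)$ is a $1$-Lipschitz function on $\mathfrak S$. By
\eqref{eq:siegel} we get $2t\leq C_0\dist(z_0,z_t)+O(1)$, where $C_0$ is the
Lipschitz constant of $o$. This is a contradiction when $2C_0\delta<1$.
\end{proof}

The property stated in the proposition determines $\varphi_a$, which is
therefore $\Gamma$-equivariant. We denote by $\Sigma(a)\subset Y$ the union of
the lifted half circles through $a$.

\section{Reduction of the holonomy group}\label{section:holonomy}

\subsection{Regularity of the endpoints}\label{subsection:reg}
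Fix a frame $u_0=(a_0,e_1,e_2)$. Choose symplectic coordinates
$\R^4=\R^2\times\R^2$ in which $v(u_0)=((1,0),0)$, and in which $v(u_0)$ and
$e_1$ span $\R^2\times0$. The nearby Lagrangian planes are the graphs
$\{(\xi,S\xi)\}$ of the small symmetric matrices $S$. Let $U$ be a convex chart
around $a_0$. Choose $R>0$ and a ball $\OO$ of symmetric matrices, centred at
$0$, such that the arcs
\[
I_S:=\big\{[\xi,S\xi]:\ \xi=(1,t),\ |t|\leq1/R\big\},\qquad S\in\OO,
\]
lie in $\dev U$. Let $c_S$ be the maximal lift of the great circle of $S$ which
extends the lift of $I_S$ to $U$. With $\xi_k:=(k,1)$, we define $m(S)$ as the
infimum of the real numbers $k$ such that $c_S$ extends from $\xi=(1,0)$ to
$\xi=\xi_k$. For almost every $S$ the curve $c_S$ contains a good point. It is
then a half circle whose endpoints are given by $\xi=\pm\xi_{m(S)}$, and
$|m(S)|\leq R$.

\begin{lemma}\label{lemma:reg}
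Near $S=0$, and after a modification on a null set, $m$ is H\"older continuous
of exponent $1/2$. Moreover, for almost every $S$:
\[
m(S+h)-m(S)=o\big(|h|^{1/2}\big).
\]
\end{lemma}

\begin{proof}
\emph{The kinetic equation.}
Let $E_k$ be the open set $\{S\in\OO:m(S)<k\}$, and let $A_k$ be the matrix of
the quadratic form $(\xi',\xi'')\mapsto(\xi'-k\xi'')^2$, so that $A_k\xi_k=0$.
For $S\in E_k$, let $b\in c_S$ be the point over $[\xi_k,S\xi_k]$. We claim
that, if $b$ is good, the whole segment $\OO\cap(S+\R A_k)$ lies in $E_k$.

The circles of all the matrices $S'$ of this segment pass through $\dev b$.
Consider the set of those $S'$ for which the arc going back from $\xi=\xi_k$ to
$\xi=(1,0)$ lifts through $b$ and ends in $U$. It is open, it contains $S$, and
it is contained in $E_k$. For $S'$ in this set, the lift continues inside $U$ up
to $\xi=(1,-1/R)$. By proposition \ref{prop:half}, the length of the maximal
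Legendrian arc issued from $b$ is a continuous function of its direction. So for
a limit of such matrices $S'$ the arc back to $\xi=(1,0)$ still lifts through
$b$, and by continuity it ends in $U$. The set is thus closed in the segment,
and the claim follows.

Since $(S,k)\mapsto b$ is a submersion, $b$ is good for almost every $(S,k)$.
Hence, for almost every $k$:
\begin{equation}\label{eq:kinetic}
\partial_{A_k}\mathbf 1_{E_k}=0\qquad\text{in the sense of distributions on }\OO.
\end{equation}
As $E_k$ is the increasing union of the $E_{k'}$ with $k'<k$, this holds for
every $k$.

\emph{The H\"older estimate.}
Let $|k|\leq R+1$ and $0<\delta\leq1$. Every symmetric matrix $h$ can be written
$h=\sum_{i=0}^2t_iA_{k+i\delta}$. Evaluating both sides on $\xi_{k+\theta\delta}$
and comparing the coefficients of the two polynomials in $\theta$, we find:
\[
|t_i|\leq C\big(\delta^{-1}|h|+\delta^{-2}|h(\xi_k,\xi_k)|\big).
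\]
Suppose that the right hand side is small compared with the radius of $\OO$.
Applying \eqref{eq:kinetic} for $k$, $k+\delta$ and $k+2\delta$ in turn, we get
the first of the following implications, for almost every $S\in\frac12\OO$:
\[
m(S)<k\ \Longrightarrow\ m(S+h)\leq k+2\delta,\qquad
m(S)>k\ \Longrightarrow\ m(S+h)\geq k-2\delta.
\]
The second one is obtained in the same way from $k$, $k-\delta$, $k-2\delta$.
Taking $\delta=C|h|^{1/2}$ and $k$ rational, we see that
$|m(S+h)-m(S)|\leq C|h|^{1/2}$ almost everywhere, for each small $h$. So $m$ has
a H\"older continuous representative, which we use from now on. For this
representative the two implications hold at every point. Letting $k$ tend to
$m(S)$, we obtain for all small $S$ and $h$:
\begin{equation}\label{eq:lip}
|m(S+h)-m(S)|\leq C\Big(|h|+\big|h(\xi_{m(S)},\xi_{m(S)})\big|^{1/2}\Big).
\end{equation}

\emph{Differentiability.}
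We use the Rademacher theorem for intrinsic Lipschitz functions in the first
Heisenberg group (\cite{FSS}, see also \cite[section 2]{CFO}). In coordinates it
reads as follows. Let $f(\alpha,\beta)$ be a function on an open subset of
$\R^2$, and put:
\[
d_f:=|\alpha'-\alpha|+
\big|\beta'-\beta-f(\alpha,\beta)(\alpha'-\alpha)\big|^{1/2}.
\]
If $|f(\alpha',\beta')-f(\alpha,\beta)|\leq Cd_f$ for all pairs of points, then
at almost every $(\alpha,\beta)$ there is a number $c$ such that
$f(\alpha',\beta')-f(\alpha,\beta)=c\,(\alpha'-\alpha)+o(d_f)$.

By \eqref{eq:lip}, this applies to $m$ on each plane $S_{11}=\text{const}$, with
$\alpha=S_{12}$ and $\beta=-S_{22}/2$. So for almost every $S$ the last
assertion of the lemma holds for the increments $\operatorname{diag}(0,t)$.
Write an arbitrary increment as $h=h'+h''$, with
$h'=\operatorname{diag}\big(0,h(\xi_{m(S)},\xi_{m(S)})\big)$. The quadratic form
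$h''$ vanishes on $\xi_{m(S)}$, so its value on $\xi_{m(S+h')}$ is
$O(|h|^{3/2})$. Then \eqref{eq:lip} gives $m(S+h)-m(S+h')=O(|h|^{3/4})$, which
finishes the proof.
\end{proof}

\subsection{Linearity of the endpoints}

\begin{proposition}\label{prop:linear}
For almost every $a\in Y$, the map $\varphi_a$ is linear.
\end{proposition}

\begin{proof}
For $\eta>0$, we define a measurable function $g_\eta$ almost everywhere on $N$
by:
\[
\varphi_a(e_1+\eta e_2)+\varphi_a(e_1-\eta e_2)-2\varphi_a(e_1)=g_\eta(u)\,v(u),
\qquad u=(a,e_1,e_2).
\]
By homogeneity, $\lambda_t(u)\,g_1(u_t)=\eta^{-1/2}g_\eta(u)$ when
$\eta=e^{-2t}$. Formula \eqref{eq:jac} thus gives, for every $\eta>0$:
\begin{equation}\label{eq:scale}
\int_N|g_1|^4\,du=\int_N\big|\eta^{-1/2}g_\eta\big|^4\,du.
\end{equation}

We estimate the right hand side near a frame $u_0$, with the notation of
subsection \ref{subsection:reg}. For small real $\eta$, the plane spanned by
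$v(u)$ and $e_1+\eta e_2$ is the graph of a matrix $S(u,\eta)$. This matrix
depends smoothly on $(u,\eta)$, and $u\mapsto S(u,\eta)$ is a submersion. For
each $\eta$ and almost every $u$, the vector $\varphi_a(e_1+\eta e_2)$ is the
multiple of $(\xi_{m(S)},S\xi_{m(S)})$ which is congruent to $e_1+\eta e_2$
modulo $v(u)$, where $S=S(u,\eta)$. As $|m|\leq R$, this multiple is a smooth
function of $u$, $\eta$ and $m(S)$. Let $\eta$ tend to $0$ along a sequence. By
lemma \ref{lemma:reg}, the functions $\eta^{-1/2}g_\eta$ are uniformly bounded
near $u_0$ and tend to $0$ almost everywhere.

Since $N$ is compact, dominated convergence in \eqref{eq:scale} gives $g_1=0$
almost everywhere. For almost every $a$, we then have $g_1=0$ on almost all
frames over $a$, and so on all of them by continuity. By homogeneity,
$\varphi_a$ is additive.
\end{proof}

We call $a$ \emph{regular} if it is good and if $\varphi_a$ is linear. We write
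$a^\perp$ for $v^\perp$, and $l(a)\subset a^\perp$ for the image of $\varphi_a$.
Then $\Sigma(a)$ is a lift of an open half of the great $2$-sphere of $a^\perp$,
bounded by the circle of the plane $l(a)$.

\subsection{The invariant hemisphere}

\begin{proposition}\label{prop:affine}
Up to an element of $Sp(4,\R)$, the map $\dev$ is a diffeomorphism from $Y$ onto
a dense open subset of $\He$, and the holonomy identifies $\Gamma$ with a
discrete subgroup of $GL_2^+(\R)\ltimes\He$.
\end{proposition}

\begin{proof}
\emph{The planes $l(a)$ meet each other.}
Let $a$ be regular. No half circle in $\Sigma(a)$, Legendrian or not, extends in
$Y$ to one of its endpoints. Indeed, suppose that one extends to $b$, and let
$U'$ be a convex chart around $b$. The lifts $U'$ and $\Sigma(a)$ agree at one
point of the convex set $\dev U'\cap\dev\Sigma(a)$, hence on all of it. So the
Legendrian arc from $a$ towards $\dev b$ extends to $b$, contrary to proposition
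\ref{prop:half}.

Now let $a\neq a'$ be regular points of a convex chart $U$, and suppose that the
great circle of $a^\perp\cap a'^\perp$ passes through $\dev b$ for some
$b\in U$. The segments of $U$ from $a$ and $a'$ to $b$ are Legendrian, so
$b\in\Sigma(a)\cap\Sigma(a')$. By what precedes, the maximal lift of this great
circle through $b$ is a half circle whose endpoints lie both in $l(a)$ and in
$l(a')$. These two planes are distinct, since otherwise they would be equal to
$a^\perp\cap a'^\perp$, which contains $\dev b$. Thus $l(a)\cap l(a')$ is a line.

\emph{They lie in one hyperplane.}
Given $a_0\in Y$, choose two other points on a short Legendrian segment through
$a_0$. For any two of these three points, the great circle considered above is
the one which contains the segment. So the previous paragraph applies to each
pair among any regular points $a$, $a_1$, $a_2$ close enough to them. Fix $a_1$
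and $a_2$, and let $\Pi$ be the hyperplane $l(a_1)+l(a_2)$ of $\R^4$. For almost
every $a$ near $a_0$, the line $l(a_1)\cap l(a_2)$ is not contained in
$a^\perp$. Then $l(a)$ meets $l(a_1)$ and $l(a_2)$ in two different lines, and
$l(a)\subset\Pi$.

Two different hyperplanes $\Pi$, $\Pi'$ cannot both contain $l(a)$ on a set of
positive measure, because $\dev a$ would be orthogonal to $\Pi\cap\Pi'$ there.
Since $Y$ is connected, a single hyperplane $\Pi$ contains almost all the
$l(a)$, and it is invariant under the holonomy.

For almost every $a$, the set $\dev\Sigma(a)$ does not meet $\Pi$. If
$\dev^{-1}(\Pi)$ were not empty, it would be a surface, and some Legendrian
segment would cross it transversally. Then $\Sigma(a)$ would meet it for all
good $a$ in some open set, a contradiction. Thus $\dev Y$ lies in an open
hemisphere which is preserved by the holonomy, and we may take it to be $\He$.

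\emph{Injectivity.}
For almost every $b\in Y$, $\Sigma(b)$ is now a lift of the whole affine contact
plane of $\He=\R^3$ at $\dev b$. By Fubini's theorem, for almost every $a$ this
is true of $a$ and of almost every $b\in\Sigma(a)$. Call such a point $a$
typical. When $b$ runs through $\Sigma(a)$, we have $a\in\Sigma(b)$ whenever $b$
is good, and the contact plane at $\dev b$ runs diffeomorphically through the
non-vertical planes containing $\dev a$. So almost every affine plane through
$\dev a$ lifts through $a$.

Let $O_a\subset\R^3$ be the open set of the points joined to $\dev a$ by a
straight segment which lifts through $a$, and let $s_a:O_a\to Y$ be the
resulting section of $\dev$. For typical $a$, the set $O_a$ contains almost
every plane through $\dev a$, hence almost every line of $\R^3$. If $a$ and $a'$
are typical, the open set $O_a\cap O_{a'}$ also contains almost every line, so
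it is connected and of full measure. Hence $s_a=s_{a'}$ almost everywhere as
soon as these two sections agree at one point. This is the case when $a$ and
$a'$ lie in the same convex chart. By connectedness of $Y$, all the $s_a$ agree
almost everywhere. Two convex charts therefore agree on the intersection of
their images, which means that $\dev$ is injective. Its image contains the dense
set $O_a$. Finally $\widetilde M=\HH\times Y$ is an open subset of $\T$ on which
$\Gamma$ acts freely and properly discontinuously, so the holonomy is injective
with discrete image.
\end{proof}

From now on we regard $Y$ as a subset of $\He$. The component in $GL_2^+(\R)$ of
an element of $\Gamma$ is called its linear part.

\section{Case $Y=\He$}\label{section:complete}
We show that this case does not occur. Let $\mathscr R:=\R_+\ltimes\He$ be the
radical of $GL_2^+(\R)\ltimes\He$, and let $\Gamma_0$ be the image of $\Gamma$
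in the quotient $SL_2(\R)$. It acts cocompactly on $\HH$. By a theorem of
Auslander \cite[Theorem 8.24]{Ra}, the identity component of its closure is
solvable. So either $\Gamma_0$ is discrete, or it normalizes a non-trivial
connected solvable subgroup of $SL_2(\R)$.

Suppose that $\Gamma_0$ is discrete. Then $\Gamma\cap\mathscr R$ acts freely and
cocompactly on $\{i\}\times\He$. Every element of $\mathscr R\setminus\He$ has a
fixed point, so $\Gamma\cap\mathscr R$ is a lattice of $\He$. Its image in
$\He/[\He,\He]=\R^2$ is a lattice, which is preserved by the linear parts of
$\Gamma$. Hence $\Gamma_0$ is conjugate to a subgroup of $SL_2(\Z)$, and it
cannot act cocompactly on $\HH$.

In the other case, $\Gamma_0$ preserves a point, a geodesic or a point at
infinity of $\HH$, and only the last possibility is compatible with
cocompactness. After passing to a subgroup of index at most $2$ and conjugating,
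the linear parts are upper triangular with positive diagonal. So $\Gamma$ lies
in a simply connected split solvable group with Lie algebra
$\mathfrak a\oplus\mathfrak n$. Here $\operatorname{diag}(\alpha,\beta)\in\mathfrak a$
acts on the four dimensional nilradical $\mathfrak n$ with the weights
\[
\alpha-\beta,\qquad\beta,\qquad\alpha,\qquad\alpha+\beta,
\]
the last of which corresponds to the centre of $\mathfrak n$. A discrete
subgroup of such a group is a cocompact lattice in a closed connected subgroup
$G$ (\cite{Sa}, see also \cite{Wi}). This group $G$ is unimodular and
contractible. Its dimension is the cohomological dimension of $\Gamma$, which is
$5$ because $\widetilde M$ is contractible.

If $\mathfrak g$ projects onto $\mathfrak a$, the trace of its adjoint
representation is the sum of three of the four weights. No such sum vanishes
identically, which contradicts unimodularity. Hence
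$\mathfrak g=\R\operatorname{diag}(\alpha,\beta)\oplus\mathfrak n$ with
$(\alpha,\beta)\neq0$, and unimodularity gives $3\alpha+\beta=0$. The lattice
$\Gamma$ meets the nilradical of $G$ in a lattice, and therefore meets the
centre of the nilradical in a lattice \cite[Chapters II and III]{Ra}. The latter
is normalized by $\Gamma$, which forces $\alpha+\beta=0$. This is a
contradiction.

\section{Case $Y\neq\He$}\label{section:incomplete}
Let $b\in\He\setminus Y$. Since $Y$ is dense, there are points $a_n\in Y$ which
tend to $b$. Choose $\gamma_n\in\Gamma$ such that $\gamma_n(i,a_n)$ stays in a
compact subset of $\HH\times Y$. The linear part of $\gamma_n^{-1}$ is then
$r_nA_n$, with $r_n>0$ and with $A_n$ bounded in $SL_2(\R)$. If $d$ is a left
invariant homogeneous distance on $\He$, the map $\gamma_n^{-1}$ multiplies
distances by a factor comparable to $r_n$. As $\gamma_nb\notin Y$, the distance
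$d(\gamma_na_n,\gamma_nb)$ is bounded below, while $d(a_n,b)$ tends to $0$. So
$r_n$ tends to $0$, and $\gamma_n^{-1}$ converges pointwise to the constant map
$b$.

Let $\gamma\in\Gamma$. The elements $\gamma_n^{-1}\gamma\gamma_n$ have bounded
linear parts. They send $\gamma_n^{-1}(0)$ to $\gamma_n^{-1}(\gamma(0))$, and
both points tend to $b$. They thus form a bounded sequence in a discrete group,
and take finitely many values. Each value which is taken infinitely often fixes
$b$, so $\gamma_n^{-1}\gamma\gamma_n$ fixes $b$ for all large $n$. Applying this
to a finite set of generators, we find that the whole group
$\Gamma=\gamma_n^{-1}\Gamma\gamma_n$ fixes $b$.

This holds for every point of $\He\setminus Y$. Since $\gamma_n^{-1}$ converges
to a constant map, there is only one such point, and a translation brings it to
the origin. We conclude that
\[
\widetilde M=\HH\times(\He\setminus0)\qquad\text{and}\qquad\Gamma\subset GL_2^+(\R).
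\]
By subsection \ref{subsection:model}, $\Gamma$ is a torsion-free cocompact
lattice and $M=M_\Gamma$. A CR equivalence from $M_\Gamma$ to $M_{\Gamma'}$ lifts
to an element of $Sp(4,\R)$ which preserves $\He\setminus0$. This element lies
in $GL_2^+(\R)$ and conjugates $\Gamma$ to $\Gamma'$. Theorem \ref{thm:main} is
proved.

\begin{proof}[Proof of corollary \ref{cor}]
The first assertion was seen in subsection \ref{subsection:model}. The
projection of $\Gamma\subset\R_+\times SL_2(\R)$ to $SL_2(\R)$ is discrete.
Otherwise, as in section \ref{section:complete}, $\Gamma$ would be a lattice in
the triangular group, which is not unimodular. After passing to a subgroup of
finite index, this projection is the fundamental group of a closed hyperbolic
surface $\Sigma$. Then $\Gamma\backslash(\R_+\times\HH)$ is a flat circle bundle
over $\Sigma$, hence is diffeomorphic to $\Sigma\times S^1$. The manifold
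\[
M_\Gamma=\big(\Gamma\backslash GL_2^+(\R)\big)\times_{SO(2)}S^2
\]
is the pull-back to $\Sigma\times S^1$ of an oriented $S^2$-bundle over
$\Sigma$. Such a bundle becomes trivial on a double cover of $\Sigma$.
\end{proof}

\section{Higher dimensions}\label{section:higher}
Let $M$ be compact and conical, with $r\geq2$.

\subsection{Flatness}
As in section \ref{section:setup}, the local leaf spaces are contact manifolds.
The projection of $T^{0,1}M$ maps each plaque holomorphically into the Siegel
space of the contact hyperplane, and the derivative of this map is the Freeman
map. Write it as $t\mapsto Z(t)$ in the bounded model by symmetric matrices. The
conical condition reads:
\[
Z'\,(1-\ov ZZ)^{-1}\,\ov{Z'}=f(t,\ov t)\,(1-Z\ov Z),
\]
where $f$ is a scalar function. We may assume that $Z(0)=0$ and $Z'(0)=1$.
Treating $t$ and $\ov t$ as independent variables and setting $\ov t=0$, we find
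that $Z'(t)$ is a scalar matrix, and so is $Z(t)$.

The contact hyperplanes thus have a decomposition $\R^2\otimes\R^r$, in which
$d\rho$ is the product of an area form and of a Euclidean product, and such that
$T^{0,1}M$ projects onto $(1,q)\otimes\C^r$. The function $q\in\HH$ is a
holomorphic coordinate on the plaque, so the leaves again carry a hyperbolic
metric. Such a decomposition is a Lie contact structure (\cite{SYa},
\cite[section 4.2]{CS}). It is a parabolic geometry modelled on the manifold of
isotropic planes of $\R^{2,r+2}$, and it is flat if and only if its harmonic
curvature vanishes. All the components of this curvature have homogeneity $1$,
except that for $r=2$ there is also a component of homogeneity $2$, the
Chern-Moser tensor of $\mathfrak{su}(2,2)=\mathfrak{so}(2,4)$. The element $-1$
of $SL_2(\R)$ acts as $-1$ in homogeneity $1$, and the Chern-Moser tensor lies
in $\operatorname{Sym}^4\R^2$. So none of these modules contains a non-zero
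$SL_2(\R)$-invariant vector.

Let $\Omega$ be a component of homogeneity $j$, and let $f:=\|\Omega\|^2$ be its
squared norm for the Euclidean structure defined by $\rho$ and by a point of the
plaque. Differentiating twice along two orthogonal geodesics, we get:
\[
\Delta f=\|H_1\Omega\|^2+\|H_2\Omega\|^2\geq cf,\qquad
H_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
H_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Here $c>0$ because $H_1$ and $H_2$ generate $\mathfrak{sl}_2(\R)$. The form
$f^{(r+1)/j}\rho\wedge d\rho^r$ does not depend on $\rho$, and the exponent is
larger than $1$. Lemma \ref{lemma:vanish} gives $\Omega=0$.

The Lie contact structure is therefore locally that of $\He^{2r+1}$, with its
standard left invariant fields $X_k$, $P_k$. The bundle $T^{0,1}M$ is spanned by
$\partial_{\ov q}$ and by fields $L_k=X_k+qP_k+F_k\partial_q$. For $k\neq l$ we
have $[L_k,L_l]\equiv F_kP_l-F_lP_k$ modulo $\partial_q$, so involutivity forces
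all the $F_k$ to vanish. Thus $M$ is locally equivalent to $\T_r$, which is part
(1) of theorem \ref{thm:higher}.

\subsection{Uniformization}
Under the hypothesis of part (2), $\rho$ descends to a contact form on each
local leaf space. We regard this space as an open set of isotropic planes of
$\R^{2,r+2}$. In a Witt basis which begins with such a plane, the Maurer-Cartan
form of $O(2,r+2)$ is:
\[
\Theta=\begin{pmatrix}
\alpha&-\pi^t&\nu\,\epsilon\\
\theta&\beta&\pi\\
\rho'\epsilon&-\theta^t&-\alpha^t
\end{pmatrix},\qquad
\epsilon:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
where $\theta=(\theta_1,\theta_2)$ and $\pi$ have size $r\times2$ and $\beta$ is
skew-symmetric. We normalize the scale of the basis by $\rho'=\rho$. The
unipotent changes of basis then add to $\tr\alpha$ an arbitrary combination of
$\theta$ and $\rho$, and we use them to impose $\tr\alpha=0$. The structure
group is reduced to $SL_2(\R)\times O(r)$, and $\pi$, $\nu$ become semibasic. Up
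to sign, the remaining bases form a bundle over $M$ with compact fibre
$(SO(2)\times O(r))/\pm1$. On this compact bundle $\Theta$ is globally defined
and $SL_2(\R)$ acts.

An equivariant function on this bundle, with values in a finite dimensional
representation of $SL_2(\R)$, is bounded. Its values have bounded orbits, so they
are invariant vectors. We apply this remark to the coefficients of $\pi$ and
$\nu$, and then to a covariant derivative. We get:
\[
\pi=B\,\theta\,\epsilon,\qquad\nu=b\,\rho,\qquad dB+[\beta,B]=B'\rho,
\]
where $B$, $B'$ are $r\times r$ matrices and $b$ is a scalar. The trace of the
block $(1,1)$ of $d\Theta+\Theta\wedge\Theta=0$ is
$\theta_1^t\wedge(B+B^t)\theta_2=0$, so $B$ and $B'$ are skew-symmetric. The
blocks $(2,1)$ and $(2,3)$ are:
\[
d\theta+\theta\wedge\alpha+\beta\wedge\theta-B\theta\wedge\rho=0,\qquad
d\pi+b\,\theta\epsilon\wedge\rho+\beta\wedge\pi-\pi\wedge\alpha^t=0.
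\]
Since $\epsilon\alpha^t=-\alpha\epsilon$, they combine into $B'=B^2+b$. The left
hand side is skew-symmetric and the right hand side is symmetric. Hence $B'=0$
and $B^2=-b$, and $b\geq0$ is constant.

If $b=0$, then $\pi=\nu=0$, and $\Theta$ takes its values in the Lie algebra of
the Jacobi group. If $b>0$, we multiply $\rho$ by a constant so that $b=1$. Then
$r=2m-2$ is even, and we restrict to the subbundle on which $B$ is a fixed
orthogonal complex structure. There $\Theta$ takes its values in the centralizer
$\mathfrak u(1,m)$ of the complex structure:
\[
I=\begin{pmatrix}0&0&\epsilon\\0&-B&0\\ \epsilon&0&0\end{pmatrix}.
\]
In both cases $\Theta$ is a flat Cartan connection on $M$ with compact structure
group, modelled on $\T_r$ or on $\mathscr U_r$. It is complete because the
bundle is compact. Its developing map identifies $\widetilde M$ with the
universal cover of the model, and it respects the CR structure and the form
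$\rho$. This proves theorem \ref{thm:higher}.

\end{document}
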